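\documentclass[11pt]{article}

\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[
  colorlinks=true,
  linkcolor=blue!60!black,
  citecolor=blue!60!black,
  urlcolor=blue!60!black
]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\ord}{ord}
\newcommand{\zero}{\mathbf 0}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\pcube}{\cube\setminus\{\zero\}}

\title{High-order vanishing on the hypercube by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a polynomial over a field $F$ with order at least $k$ on
$\pcube$ and order exactly $\ell<k$ at the origin.  Menezes showed that for
$n\ge k-1$ the least possible degree of $P$ is
\[
 n+2k-2-\rho_F(k-\ell),
\]
where $\rho_F(s)$ counts the parts in a shortest decomposition of $s-1$ into
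integers $a$ whose Catalan number $C_{a-1}$ is nonzero in $F$.

We give a short, self-contained proof.  The lower bound comes from one
alternating sum over the reflections of the cube and from the fact that a
nonzero polynomial of degree less than $n$ cannot have $n$ roots.  The
argument needs only $n\ge k-\ell-\rho_F(k-\ell)$, a range that is optimal in
characteristic $0$, and it carries over to larger grids.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix a field $F$.  We use $[f]_j$ for the degree-$j$ homogeneous component of
a polynomial or power series $f$.  The \emph{order} of $f$ is the first $j$
with $[f]_j\ne0$, and is infinite if $f=0$.  For a polynomial
$P\in F[x_1,\ldots,x_n]$ and a point $v\in F^n$, the order of $P(x+v)$ is
denoted by $\ord_vP$.  Call $P$ \emph{$k$-vanishing} if $\ord_vP\ge k$ for
all $v\in\pcube$.  We study
\[
 \delta_F(n;k,\ell)=
 \min\{\deg P: P\text{ is $k$-vanishing and }\ord_{\zero}P=\ell\}
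 \qquad(0\le\ell\le k-1).
\]

The Alon--F\"uredi theorem \cite{AlonFuredi} says that $\delta_F(n;1,0)=n$.
Over $\mathbb R$, Sauermann and Wigderson \cite{SW} found the value
$n+2k-2$ for $\ell=k-1$, and the value $n+2k-3$ for $\ell\le k-2$ and
$n\ge2k-3$.  Huang, Wang, and Wang \cite{HWW} relaxed the last condition to
$n\ge k-1$.

Menezes \cite{Menezes} then solved the problem over every field for
$n\ge k-1$.  Let $C_j=\frac1{j+1}\binom{2j}{j}$ be the $j$th Catalan number,
and call an integer $a\ge1$ \emph{admissible} if $C_{a-1}\ne0$ in $F$.  His
answer involves
\begin{equation}\label{eq:rho}
 \rho_F(s)=\min\{r\ge0: s-1\text{ is a sum of $r$ admissible integers}\}.
\end{equation}
We have $\rho_F(1)=0$, and $1\le\rho_F(s)\le s-1$ for $s\ge2$ because $1$ is
admissible.  We prove his formula in the following form.

\begin{theorem}\label{thm:main}
Over any field $F$, if $0\le\ell\le k-1$ and $n\ge k-\ell-\rho_F(k-\ell)$,
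then
\begin{equation}\label{eq:main}
 \boxed{\ \delta_F(n;k,\ell)=n+2k-2-\rho_F(k-\ell).\ }
\end{equation}
\end{theorem}

The threshold $k-\ell-\rho_F(k-\ell)$ is at most $k-1$ when $\ell\le k-2$,
and it equals $1$ when $\ell=k-1$.  Hence Theorem~\ref{thm:main} contains
both assertions of \cite[Theorem~1.1]{Menezes}.

The idea is to multiply the given polynomial by a few variables.  Put
$y_i=x_i(1-x_i)$ and $\Delta=\prod_i(2x_i-1)$.  An alternating sum shows that
a $k$-vanishing polynomial $Q$ has degree at least $n+2k-2$ whenever
$Q/\Delta$, expanded as a series in $y$, has a term of degree $k-1$.  Now
let $P$ be $k$-vanishing with $\ord_{\zero}P=\ell$, and put
$r=\rho_F(k-\ell)$.  A root count shows that some product
\[
 Q=x_{i_1}\cdots x_{i_r}P
\]
passes this test.  Thus $\deg P+r\ge n+2k-2$.

\paragraph{Relation to earlier work.}
The proofs in \cite{SW,HWW,Menezes} share a framework.  They pass to a space
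of reduced polynomials, find its dimension by interpolation, and then study
leading terms throughout that space.  In \cite{Menezes}, which contains the
only earlier proof of \eqref{eq:main} in arbitrary characteristic that we
know, the last step requires an explicit basis and an extremal choice of
pivot to exclude cancellation; the case $\ell=k-1$ is argued separately.
Here two short lemmas give the lower bound for all $\ell$ at once, with no
reduced space, dimension count, basis, or pivot.  We do not recover the
integral basis and diagonal presentation of \cite{Menezes}, which carry more
information than the minimum degree.

The upper bound is due to Menezes.  Our Lemma~\ref{lem:upper} is a condensed
verification of his construction and degree estimate
\cite[Theorem~3.2 and Proposition~5.1]{Menezes}.  He also uses the Catalan
series together with the symmetry $x\mapsto1-x$ in that construction.
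Expanding a polynomial in powers of the $y_i$ is a standard device; see
\cite{BallSerra,HWW,Menezes}.  Our alternating sum is an instance of the
coefficient formula for the Combinatorial Nullstellensatz
\cite{Schauz,Lason,KarasevPetrov}, taken on the variable box
$\prod_i\{x_i,1-x_i\}$.  What we add is the use of this sum as a degree test
for multiples of $P$, and the root count that finds the multiplier.  That
count takes the place of the monomial arguments in \cite[Claim~2.7]{SW} and
\cite[Theorem~5.2]{Menezes}.

Section~\ref{sec:test} sets up the coordinates $y_i$ and proves the degree
test.  Section~\ref{sec:upper} gives the upper bound, and
Section~\ref{sec:minimum} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:remarks}, on which the proof does not depend, discusses the
range of $n$ and larger grids.

\section{Reflections and a degree test}\label{sec:test}

Put
\[
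 y_i=x_i(1-x_i),\qquad
 \Delta=\prod_{i=1}^n(2x_i-1),\qquad
 c(t)=\sum_{a\ge1}C_{a-1}t^a.
\]
We work in $F[[x_1,\ldots,x_n]]$.  There $\Delta$ is a unit in every
characteristic, since its constant term is $(-1)^n$.  The Catalan recurrence
says that $c(t)-c(t)^2=t$.  Thus $c$ is the compositional inverse of
$t-t^2$, and
\begin{equation}\label{eq:inverse}
 x_i=c(y_i).
\end{equation}
Every series in $x$ can therefore be written uniquely as $f(y)$ for a power
series $f$.  Since $y_i=x_i-x_i^2$, the order is the same in both systems of
coordinates.  For a series written in this way, $[f]_j$ and $\deg f$ always
refer to degree in $y$.  We write $\equiv$ between two series whose
difference has order at least $k$.

For $v\in\cube$, let $\sigma_v$ be the substitution on polynomials that
replaces $x_i$ by $1-x_i$ whenever $v_i=1$.  Then
\[
 \sigma_vy_i=y_i,\qquad \ord_vP=\ord_{\zero}\sigma_vP.
\]
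In particular, $P$ is $k$-vanishing exactly when $\sigma_vP\equiv0$ for all
$v\ne\zero$.

\begin{lemma}[Degree test]\label{lem:test}
Let $Q$ be a $k$-vanishing polynomial, and write $Q/\Delta=f(y)$.  If
$[f]_{k-1}\ne0$, then $\deg Q\ge n+2k-2$.
\end{lemma}

\begin{proof}
Replace $x_i^2$ by $x_i-y_i$ in $Q$ as long as possible.  If each $y_i$ is
counted with degree $2$, no replacement raises the degree.  With
$[n]=\{1,\ldots,n\}$, we obtain polynomials $q_S$ such that
\[
 Q=\sum_{S\subseteq[n]}q_S(y)\prod_{i\in S}x_i,
 \qquad |S|+2\deg q_S\le\deg Q.
\]
The reflections fix each $q_S(y)$, so
\[
 \sum_{v\in\cube}(-1)^{v_1+\cdots+v_n}\sigma_vQ
 =\sum_Sq_S(y)\prod_{i\in S}\bigl(x_i-(1-x_i)\bigr)\prod_{i\notin S}(1-1)
 =q_{[n]}(y)\,\Delta.
\]
On the left, every summand other than $Q$ has order at least $k$.  Hence
$f(y)\equiv q_{[n]}(y)$.  It follows that $\deg q_{[n]}\ge k-1$, and
therefore $\deg Q\ge n+2(k-1)$.
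\end{proof}

\section{The truncated product}\label{sec:upper}

For $\ell\le k-2$, the polynomial below is, up to sign, the polynomial
$G_{k,(\ell,0,\ldots,0)}$ of \cite{Menezes}.

\begin{lemma}[Upper bound]\label{lem:upper}
For all $n\ge1$ and $0\le\ell\le k-1$,
\[
 \delta_F(n;k,\ell)\le n+2k-2-\rho_F(k-\ell).
\]
\end{lemma}

\begin{proof}
Expand $y_1^\ell\prod_{i=1}^n\bigl((x_i-1)+c(y_i)\bigr)$ into the terms
\begin{equation}\label{eq:term}
 y_1^\ell\prod_{i\in S}C_{a_i-1}y_i^{a_i}\prod_{i\notin S}(x_i-1)
 \qquad(S\subseteq[n],\ a_i\ge1).
\end{equation}
Let $P$ be the sum of the finitely many terms whose weight
$w=\ell+\sum_{i\in S}a_i$ is at most $k-1$.  A reflection changes only the
factors $x_i-1$, so each omitted term has order at least $k$ after any
reflection.  Restoring these terms and using \eqref{eq:inverse}, we get
\[
 \sigma_vP\equiv y_1^\ell\prod_{i=1}^n\bigl(\sigma_vx_i-1+c(y_i)\bigr)
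 =y_1^\ell\prod_{i=1}^n(\sigma_vx_i-1+x_i)
 =\begin{cases}
   y_1^\ell\Delta,&v=\zero,\\
   0,&v\ne\zero.
  \end{cases}
\]
Thus $P$ is $k$-vanishing and $\ord_{\zero}P=\ell$.

In a nonzero term of $P$, all the $a_i$ are admissible.  Together with
$k-1-w$ ones they sum to $k-\ell-1$, so $\rho_F(k-\ell)\le|S|+k-1-w$.  The
term therefore has degree
\[
 n-|S|+2w\le n+k-1+w-\rho_F(k-\ell)\le n+2k-2-\rho_F(k-\ell).\qedhere
\]
\end{proof}

\section{The minimum degree}\label{sec:minimum}

Over an integral domain, a nonzero univariate polynomial of degree less than
$n$ has fewer than $n$ roots.  Applying this to one variable at a time shows
that a nonzero polynomial of degree less than $n$ in $r$ variables cannot
vanish on all of $T^r$ when $|T|=n$.  We use this fact over the domain
$F[y_1,\ldots,y_n]$, with $T=\{y_1,\ldots,y_n\}$.

\begin{lemma}[Root count]\label{lem:roots}
Let $f(y)$ be a series of order $\ell$, and let $k-\ell-1=a_1+\cdots+a_r$
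with every $a_j$ admissible.  If $n\ge k-\ell-r$, then there are indices
$i_1,\ldots,i_r\in[n]$, not necessarily distinct, such that
\[
 \bigl[f(y)\,c(y_{i_1})\cdots c(y_{i_r})\bigr]_{k-1}\ne0.
\]
\end{lemma}

\begin{proof}
Take new variables $z_1,\ldots,z_r$, and grade by total degree in $y$ and
$z$.  Since $c(0)=0$, there is a polynomial $g$ with
\begin{equation}\label{eq:g}
 \bigl[f(y)\,c(z_1)\cdots c(z_r)\bigr]_{k-1}=z_1\cdots z_r\,g(y,z).
\end{equation}
The coefficient of $z_1^{a_1}\cdots z_r^{a_r}$ on the left is
$[f]_\ell\prod_jC_{a_j-1}$, so $g\ne0$.  Each monomial of $g$ has total
degree $k-1-r$ and degree at least $\ell$ in $y$.  Hence $g$ has degree at
most $k-1-r-\ell<n$ in $z$, and some substitution $z_j=y_{i_j}$
$(1\le j\le r)$ leaves \eqref{eq:g} nonzero.  This substitution respects the
grading, so it commutes with $[\,\cdot\,]_{k-1}$.
\end{proof}

The lemma includes the case $r=0$, where it says only that $[f]_\ell\ne0$.

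\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=\rho_F(k-\ell)$, and let $P$ be $k$-vanishing with
$\ord_{\zero}P=\ell$.  The series $f(y)=P/\Delta$ has order $\ell$.  Choose
$i_1,\ldots,i_r$ by Lemma~\ref{lem:roots}.  The polynomial
$Q=x_{i_1}\cdots x_{i_r}P$ is again $k$-vanishing, and \eqref{eq:inverse}
gives
\[
 Q/\Delta=f(y)\,c(y_{i_1})\cdots c(y_{i_r}).
\]
By Lemma~\ref{lem:test}, $\deg P+r=\deg Q\ge n+2k-2$.
Lemma~\ref{lem:upper} shows that this bound is attained.
\end{proof}

\section{Remarks and extensions}\label{sec:remarks}

\paragraph{The range of dimensions.}
In characteristic $0$, with $\ell\le k-2$, Theorem~\ref{thm:main} gives
$\delta_F(n;k,\ell)=n+2k-3$ for $n\ge k-\ell-1$.  This range is exact.
Suppose that $1\le n\le k-\ell-2$.  Since no Catalan number vanishes, the
identity
\[
 \sum_{a=1}^{k-\ell-1}C_{a-1}[f]_{k-1-a}\,z^a
 =y_1^\ell z^{k-\ell-1-n}\prod_{i=1}^n(z-y_i)
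\]
defines a polynomial $f=[f]_\ell+\cdots+[f]_{k-2}$ in $y$, of order $\ell$.
We have $[f]_{k-1}=0$, and setting $z=y_i$ gives $[f(y)c(y_i)]_{k-1}=0$.
Run the construction of Lemma~\ref{lem:upper} with $f(y)$ in place of
$y_1^\ell$, again keeping the terms of degree $w\le k-1$ in $y$.  The result
is $k$-vanishing and has order $\ell$ at the origin.  The degree $n-|S|+2w$
of a term exceeds $n+2k-4$ only if $w=k-1$ and $|S|\le1$.  By the choice of
$f$, these terms sum to zero for each such $S$.  Hence
$\delta_F(n;k,\ell)\le n+2k-4$.

In positive characteristic the range can sometimes be widened.  Alon's
Nullstellensatz \cite[Theorem~1.2]{Alon} states that a polynomial over a
field, of degree $t_1+\cdots+t_r$ and containing the monomial
$\prod_jz_j^{t_j}$, is nonzero somewhere on $\prod_jT_j$ whenever
$|T_j|>t_j$ for all $j$.  It applies over $F(y_1,\ldots,y_n)$ to the
polynomial $g$ in \eqref{eq:g}, with $t_j=a_j-1$.  Thus \eqref{eq:main} holds
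as soon as some shortest admissible decomposition of $k-\ell-1$ has all its
parts at most $n$.  We do not determine $\delta_F$ in the remaining
dimensions.

\paragraph{Other grids.}
Menezes \cite[\S8]{Menezes} raises the problem of finding the drops in
positive characteristic on $\{0,1,\ldots,m\}^n$.  The proof above adapts once
the reflections are replaced by the branches of an inverse function.  Let
$B\subseteq F$ consist of $0$ and $m\ge1$ further elements, and put
\[
 h(X)=X\prod_{b\in B\setminus\{0\}}(1-X/b).
\]
Each $b\in B$ is a simple root of $h$, so there is a unique series
$c_b(t)=b+t/h'(b)+\cdots$ with $h(c_b(t))=t$.  Now take $c=c_0=t+\cdots$,
call $a$ admissible if $t^a$ has nonzero coefficient in $c$, and define
$\rho_B$ as in \eqref{eq:rho}.

\begin{proposition}[Grid formula]\label{prop:grid}
Let $0\le\ell\le k-1$ and $n\ge k-\ell-\rho_B(k-\ell)$.  Among polynomials
with order at least $k$ on $B^n\setminus\{\zero\}$ and order exactly $\ell$
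at $\zero$, the least degree is
\[
 mn+(m+1)(k-1)-\rho_B(k-\ell).
\]
\end{proposition}

\begin{proof}
Put $y_i=h(x_i)$ and $\Delta=\prod_ih'(x_i)$; again $x_i=c(y_i)$.  For
$v\in B^n$, let $\sigma_vP$ be the series
$P(c_{v_1}(y_1),\ldots,c_{v_n}(y_n))$.  Its order is $\ord_vP$.  Moreover,
$\sigma_{\zero}P=P$, $\sigma_vy_i=y_i$, and $\sigma_v\Delta$ is a unit.

Repeated division by $h$ writes any polynomial as
$Q=\sum_eq_e(y)x^e$, where $e\in\{0,\ldots,m\}^n$ and
$e_1+\cdots+e_n+(m+1)\deg q_e\le\deg Q$.  Let $\lambda$ be the leading
coefficient of $h$, so that $h(X)-t=\lambda\prod_b(X-c_b(t))$.  By Lagrange
interpolation at the nodes $c_b$, the sum $\sum_bc_b^j/h'(c_b)$ is $0$ for
$0\le j<m$ and $1/\lambda$ for $j=m$.  Therefore
\[
 \sum_{v\in B^n}\frac{\sigma_vQ}{\sigma_v\Delta}
 =\lambda^{-n}q_{(m,\ldots,m)}(y).
\]
If $Q$ has order at least $k$ on $B^n\setminus\{\zero\}$, the left side is
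$\equiv Q/\Delta$.  This gives Lemma~\ref{lem:test} with the bound
$mn+(m+1)(k-1)$.  The proof of Lemma~\ref{lem:roots} applies to any series
$c$ with $c(0)=0$, so the lower bound follows as in
Section~\ref{sec:minimum}.

For the upper bound, let $D(X,U)=(h(X)-h(U))/(X-U)$.  This polynomial has
total degree $m$, and it satisfies $D(c,c)=h'(c)$ and $D(c_b,c)=0$ for
$b\ne0$.  Expand $y_1^\ell\prod_iD(x_i,c(y_i))$ with $x$ and $y$ treated as
independent, keep the terms of degree $w\le k-1$ in $y$, and then set
$y_i=h(x_i)$.  The resulting polynomial $P$ has $P\equiv y_1^\ell\Delta$ and
$\sigma_vP\equiv0$ for $v\ne\zero$.  A nonzero term that arises from $j$
factors $c(y_i)$, counted with repetition, has degree at most
$mn-j+(m+1)w$.  Padding with ones gives $\rho_B(k-\ell)\le j+k-1-w$, and
the stated bound follows because $w\le k-1$.
\end{proof}

For $B=\{0,1,\ldots,m\}\subseteq\mathbb R$, the equation
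$c=t\prod_{b=1}^m(1-c/b)^{-1}$ shows that every $t^a$ with $a\ge1$ has
positive coefficient in $c$, and we recover \cite[Theorem~1.7]{HWW}.  For
$B=F=\mathbb F_q$, we have $h=X-X^q$ and $c=t+t^q+t^{q^2}+\cdots$.  In the
range of Proposition~\ref{prop:grid}, the minimum is then
\[
 (q-1)n+q(k-1)-s_q(k-\ell-1),
\]
where $s_q$ denotes the sum of the base-$q$ digits.

\end{document}
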